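\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\vc}{\bm}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\BM}{\mathsf{BM}_d}
\newcommand{\BI}{\mathsf{BI}_d}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A short proof of the subgeometric error bounds for augmented
truncations of block-monotone Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Masuyama's total variation bounds for
the last-column-block-augmented truncation of a block-monotone Markov chain
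under a subgeometric drift condition. The positive part of the error
satisfies a one-step linear inequality, and testing this inequality against
one bounded function yields the bounds with a smaller constant. The proof
needs no coupling, return times or convergence rates. The same estimate also
yields the bounds for chains that are only block-wise dominated by a
block-monotone chain.
\end{abstract}

\section{Introduction}

This paper revisits the error made when an infinite block-structured Markov
chain is replaced by a finite one. The replacement in question is the
last-column-block-augmented (LC-block-augmented) truncation, which redirects
every transition to a level above $n$ to level $n$ and leaves its phase
unchanged. The error is the total variation distance between the stationary
vector $\vc{\pi}$ of the original chain and a stationary vector $\vc{\mu}$
of the truncated chain.

For monotone chains, Tweedie~\cite{Twee98} bounded this error in the
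geometrically ergodic case and Liu~\cite{Liu10} in the polynomially ergodic
case. Li and Zhao~\cite{Li00} introduced block monotonicity.
Masuyama obtained bounds for block-monotone chains, first under a geometric
drift condition~\cite{Masu15} and then under the subgeometric condition of
Douc et al.~\cite{Douc04}; the latter result is
\cite[Theorem~3.1]{Masu16}. Later studies dispense with monotonicity. They
use the deviation matrix and perturbation theory \cite{Masu17,Liu18}, or
regeneration together with a different truncation algorithm \cite{Glyn25},
and their bounds have a different form.

The only proof of \cite[Theorem~3.1]{Masu16} that we know is the original
one. It compares each stationary vector with a distribution at time $m$, and
then compares the two distributions at time $m$. It thus needs a convergence
rate for both chains. These rates come from the pathwise coupling of
\cite{Masu15}, the return-time moment bounds of
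\cite[Proposition~2.2]{Douc04} and the cycle representation of $\vc{\pi}$.
The finite-time comparison is also imported from \cite{Masu15}.

Our purpose is to prove the theorem without any of these tools. We work
directly with $\vc{\delta}=(\vc{\pi}-\vc{\mu})^+$. This vector vanishes on
level~$0$, lies below $\vc{\pi}$, and satisfies
$\vc{\delta}\le\vc{\delta}\vc{P}+\eps$, where $\vc{P}$ is the transition
matrix and $\eps$ is the mass that the truncation redirects in one step.
Where the Lyapunov function is small, the last inequality bounds the mass of
$\vc{\delta}$. Where it is large, Markov's inequality for $\vc{\pi}$ does.
These two estimates are the two terms of the error bound.

Several ingredients are known, and we reprove them in the form needed.
Lemma~\ref{lem-order} is a case of the stochastic comparison in
\cite{Gibs87,Li00,Masu15}. For $\eps=\vc{0}$, Lemma~\ref{lem-cut} is the
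standard drift bound on stationary expectations
(\cite[Theorem~14.3.7]{Meyn09}, \cite{Glyn08}). The concave change of
Lyapunov function by $H_\phi$ comes from \cite{Douc04}, and a split along
level sets of the Lyapunov function is also used for weak Poincar\'e
inequalities in \cite{Andr22}. Taking the positive part of a difference is a
classical way to prove uniqueness of an invariant measure. Our contribution
is to make that device quantitative for the truncation error.

Four sections follow. Section~\ref{sec-pre} fixes the notation and compares
$\vc{\mu}$ with $\vc{\pi}$ on level~$0$. Section~\ref{sec-main} completes the
proof of the main result. Section~\ref{sec-ext}, on which that proof does not
depend, recovers the extension \cite[Theorem~4.1]{Masu16}.
Section~\ref{sec-rem} concludes.

\section{Preliminaries}\label{sec-pre}

Let $\bbZ_+=\{0,1,\dots\}$, $\bbN=\{1,2,\dots\}$, $\bbD=\{1,\dots,d\}$ and
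$\bbF=\bbZ_+\times\bbD$. The state $(k,i)\in\bbF$ has level $k$ and phase
$i$. Inequalities, positive parts and scalar functions act entrywise on
vectors. We write $\vc{e}$ for the column vector of ones, $\vc{1}_K$ for the
indicator of levels $0,\dots,K$, and $\|\cdot\|$ for the sum of the absolute
values of the entries.

For a stochastic matrix $\vc{P}=(p(k,i;\ell,j))$ on $\bbF$, let
$\vc{P}(k;\ell)$ be its $d\times d$ blocks and put
$\ol{\vc{P}}(k;\ell)=\sum_{h\ge\ell}\vc{P}(k;h)$. The matrix is
\emph{block monotone}, written $\vc{P}\in\BM$, if
$\ol{\vc{P}}(k;\ell)\le\ol{\vc{P}}(k+1;\ell)$ for all $k,\ell\in\bbZ_+$.
A column vector $\vc{f}$ is \emph{block increasing}, written
$\vc{f}\in\BI$, if its subvectors $\vc{f}(k)=(f(k,i))_{i\in\bbD}$ are
nondecreasing in $k$.

As in \cite{Masu16}, we take $\vc{P}$ to be irreducible and positive
recurrent, with stationary probability vector $\vc{\pi}$. We put
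$\varpi(i)=\sum_k\pi(k,i)$ and
$f(k,\vc{\varpi})=\sum_i\varpi(i)f(k,i)$. The one outside result needed for
the main theorem is the ergodic theorem for such a matrix:
$N^{-1}\sum_{t<N}\vc{\nu}\vc{P}^t\to\vc{\pi}$ entrywise for every
probability vector $\vc{\nu}$.

Fix $n\in\bbN$. The LC-block-augmented truncation of $\vc{P}$ is the
stochastic matrix $\vc{Q}$ on $\bbF$ with blocks
\[
\vc{Q}(k;\ell)=
\begin{cases}
\vc{P}(k;\ell), & \ell<n,\\
\ol{\vc{P}}(k;n), & \ell=n,\\
\vc{O}, & \ell>n.
\end{cases}
\]
Let $\vc{\mu}$ be any stationary probability vector of $\vc{Q}$. It is
supported on levels $0,\dots,n$. In \cite{Masu16}, $\vc{Q}$ and $\vc{\mu}$
are denoted by ${}_{(n)}\vc{P}_n$ and ${}_{(n)}\vc{\pi}_n$.

If $\vc{P}\in\BM$ and $\vc{0}\le\vc{f}\in\BI$, then, with infinite values
allowed,
\begin{equation}\label{eq-mono}
\vc{Q}\vc{f}\le\vc{P}\vc{f}
\qquad\text{and}\qquad
\vc{P}\vc{f}\in\BI.
\end{equation}
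The inequality holds because $\vc{Q}$ only moves mass downward within a
phase. The inclusion follows from
$(\vc{P}\vc{f})(k)=\sum_{\ell\ge0}\ol{\vc{P}}(k;\ell)
\{\vc{f}(\ell)-\vc{f}(\ell-1)\}$, where $\vc{f}(-1)=\vc{0}$.

\begin{lemma}\label{lem-order}
If $\vc{P}\in\BM$, then $\pi(0,i)\le\mu(0,i)$ for all $i\in\bbD$.
\end{lemma}

\begin{proof}
Let $\vc{f}\in\BI$ be the indicator of $\bbF\setminus\{(0,i)\}$. By
\eqref{eq-mono}, every $\vc{P}^t\vc{f}$ is block increasing and
$\vc{\mu}\vc{P}^t\vc{f}=\vc{\mu}\vc{Q}\vc{P}^t\vc{f}
\le\vc{\mu}\vc{P}^{t+1}\vc{f}$. Hence $(\vc{\mu}\vc{P}^t)(0,i)\le\mu(0,i)$
for all $t$. Average over $t$ and apply the ergodic theorem.
\end{proof}

\section{Main result}\label{sec-main}

This section bounds $\|\vc{\mu}-\vc{\pi}\|$ under the drift condition of
\cite[Assumption~3.1]{Masu16}.

\begin{assumpt}\label{as-drift}
We have
\begin{equation}\label{eq-drift}
\vc{P}\vc{v}\le\vc{v}-\phi\circ\vc{v}+b\vc{1}_0,
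\end{equation}
where $0<b<\infty$, $\vc{e}\le\vc{v}\in\BI$, and
$\phi:[1,\infty)\to(0,\infty)$ is nondecreasing, differentiable and concave
with $\phi'(t)\to0$ as $t\to\infty$.
\end{assumpt}

Define
\[
H_\phi(x)=\int_1^x\frac{\mathrm{d}y}{\phi(y)},
\qquad r_\phi=\phi\circ H_\phi^{-1}.
\]
Since $\phi$ grows at most linearly, $H_\phi$ is an increasing bijection from
$[1,\infty)$ onto $[0,\infty)$. Thus $r_\phi$ is defined and nondecreasing on
$[0,\infty)$.

Two lemmas precede the theorem. Neither uses irreducibility.

\begin{lemma}\label{lem-cut}
Let $\vc{P}$ be stochastic, and let $\vc{\eta},\eps\ge\vc{0}$ be summable row
vectors with $\vc{\eta}\le\vc{\eta}\vc{P}+\eps$. Let $\vc{u}\ge\vc{0}$ and
let $\vc{h}$ be bounded below. If $\vc{P}\vc{u}\le\vc{u}-\vc{h}$ on the
support of $\vc{\eta}$, then
\[
\sum_{x:\,u(x)\le c}\eta(x)h(x)\le c\,\|\eps\|,\qquad c\ge0.
\]
In particular, $\vc{\eta}\vc{h}\le0$ if $\eps=\vc{0}$.
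\end{lemma}

\begin{proof}
Put $\vc{g}=\min(\vc{u},c)$. On the support of $\vc{\eta}$, the vector
$\vc{g}-\vc{P}\vc{g}$ is at least $\vc{u}-\vc{P}\vc{u}\ge\vc{h}$ where
$u\le c$, and it is nonnegative where $u>c$. As
$\vc{0}\le\vc{g}\le c\vc{e}$, the sum is at most
$(\vc{\eta}-\vc{\eta}\vc{P})\vc{g}\le\eps\vc{g}\le c\|\eps\|$. For the last
claim, let $c\to\infty$.
\end{proof}

\begin{lemma}\label{lem-mass}
Let $\vc{P}\in\BM$ have a stationary probability vector $\vc{\pi}$. Let
$\vc{v}$ and $\phi$ be as in Assumption~\ref{as-drift}, with
$\vc{P}\vc{v}\le\vc{v}-\phi\circ\vc{v}$ outside level~$0$. Suppose that
$\eps\ge\vc{0}$ is summable and
\begin{equation}\label{eq-three}
\vc{0}\le\vc{\delta}\le\vc{\pi},\qquad
\vc{\delta}=\vc{0}\ \text{on level }0,\qquad
\vc{\delta}\le\vc{\delta}\vc{P}+\eps.
\end{equation}
Then $\|\vc{\delta}\|\le v(1,\vc{\varpi})/r_\phi(m)+m\|\eps\|$ for every real
$m\ge0$.
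\end{lemma}

\begin{proof}
Put $\vc{u}=H_\phi\circ\vc{v}$. We split the mass of $\vc{\delta}$ according
to whether $u\le m$ or $u>m$.

Since $\phi$ is nondecreasing, $H_\phi(z)\le H_\phi(y)+(z-y)/\phi(y)$ for all
$y,z\ge1$. At each state $x$ outside level~$0$, we therefore have
\[
(\vc{P}\vc{u})(x)\le u(x)+\frac{(\vc{P}\vc{v})(x)-v(x)}{\phi(v(x))}
\le u(x)-1.
\]
Lemma~\ref{lem-cut} with $\vc{\eta}=\vc{\delta}$ and $\vc{h}=\vc{e}$ gives
\begin{equation}\label{eq-low}
\sum_{x:\,u(x)\le m}\delta(x)\le m\|\eps\|.
\end{equation}

Next, $\vc{P}\vc{v}+\phi\circ\vc{v}$ is block increasing by \eqref{eq-mono}.
Its value at $(0,i)$ is thus at most its value at $(1,i)$, which is at most
$v(1,i)$. Hence $\vc{P}\vc{v}\le\vc{v}-\phi\circ\vc{v}+\vc{s}$, where
$s(0,i)=v(1,i)$ and $\vc{s}$ vanishes outside level~$0$. Lemma~\ref{lem-cut}
with $\vc{\eta}=\vc{\pi}$ and zero error term, applied to this inequality,
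gives $\vc{\pi}(\phi\circ\vc{v})\le\vc{\pi}\vc{s}\le v(1,\vc{\varpi})$.
Since $u(x)>m$ implies $\phi(v(x))\ge r_\phi(m)$,
\begin{equation}\label{eq-high}
\sum_{x:\,u(x)>m}\delta(x)
\le\frac{\vc{\pi}(\phi\circ\vc{v})}{r_\phi(m)}
\le\frac{v(1,\vc{\varpi})}{r_\phi(m)}.
\end{equation}
Add \eqref{eq-low} and \eqref{eq-high}.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\vc{P}\in\BM$ be irreducible and satisfy Assumption~\ref{as-drift}. For
every $n\in\bbN$ and every real $m\ge0$,
\begin{align}
\|\vc{\mu}-\vc{\pi}\|
&\le\frac{2v(1,\vc{\varpi})}{r_\phi(m)}+2m\sum_{i\in\bbD}\mu(n,i),
\label{eq-main1}\\
\|\vc{\mu}-\vc{\pi}\|
&\le\frac{2v(1,\vc{\varpi})}{r_\phi(m)}
+2mb\sum_{i\in\bbD}\frac{1}{\phi(v(n,i))}.
\label{eq-main2}
\end{align}
\end{theorem}

\begin{proof}
Put $\vc{\delta}=(\vc{\pi}-\vc{\mu})^+\le\vc{\pi}$ and
$\eps=(\vc{\mu}\vc{P}-\vc{\mu})^+$. By Lemma~\ref{lem-order}, $\vc{\delta}$
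vanishes on level~$0$. Moreover,
\[
\vc{\pi}-\vc{\mu}=(\vc{\pi}-\vc{\mu})\vc{P}+(\vc{\mu}\vc{P}-\vc{\mu})
\le\vc{\delta}\vc{P}+\eps.
\]
The right side is nonnegative, so it also dominates $\vc{\delta}$. This
verifies \eqref{eq-three}. The vectors $\vc{\mu}\vc{P}$ and
$\vc{\mu}=\vc{\mu}\vc{Q}$ agree below level $n$, whence
\[
\|\eps\|\le\sum_{k\ge n}\sum_{i\in\bbD}(\vc{\mu}\vc{P})(k,i)
=\sum_{i\in\bbD}\mu(n,i).
\]
Since $\|\vc{\mu}-\vc{\pi}\|=2\|\vc{\delta}\|$, Lemma~\ref{lem-mass} gives
\eqref{eq-main1}.

Finally, $\vc{Q}\vc{v}\le\vc{v}-\phi\circ\vc{v}+b\vc{e}$ by \eqref{eq-mono}
and \eqref{eq-drift}. Multiplying by the finitely supported vector $\vc{\mu}$
gives $\vc{\mu}(\phi\circ\vc{v})\le b$. Thus $\mu(n,i)\le b/\phi(v(n,i))$,
and \eqref{eq-main2} follows.
\end{proof}

\begin{rem}
Theorem~3.1 of \cite{Masu16} asserts \eqref{eq-main1} and \eqref{eq-main2}
for $m\in\bbN$, under the same hypotheses, with the first term replaced by
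$8v(1,\vc{\varpi})/r_\phi(m-1)$. Since $r_\phi$ is nondecreasing,
Theorem~\ref{thm-main} implies both assertions, and its first term is smaller
by a factor of at least four.
\end{rem}

\section{Extension of the main result}\label{sec-ext}

In this section $\vc{P}$ need not be block monotone. We write
$\vc{P}\prec_d\wt{\vc{P}}$ if
$\sum_{h\ge\ell}\vc{P}(k;h)\le\sum_{h\ge\ell}\wt{\vc{P}}(k;h)$ for all
$k,\ell\in\bbZ_+$. Lemma~\ref{lem-order} is no longer available, so we obtain
a vector satisfying \eqref{eq-three} from the ordered coupling of
\cite{Masu15}. The shift of $\vc{v}$ at the end of the proof is taken from
\cite{Masu16}.

\begin{theorem}\label{thm-ext}
Let $\vc{P}\prec_d\wt{\vc{P}}\in\BM$ with $\wt{\vc{P}}$ irreducible. Let $b$,
$\vc{v}$ and $\phi$ be as in Assumption~\ref{as-drift}, but replace
\eqref{eq-drift} by
\begin{equation}\label{eq-driftM}
\wt{\vc{P}}^M\vc{v}\le\vc{v}-\phi\circ\vc{v}+b\vc{1}_K
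\end{equation}
for some $M\in\bbN$ and $K\in\bbZ_+$. Let $B>0$ satisfy
$B\wt{\vc{P}}^M(K;0)\vc{e}\ge b\vc{e}$; if $K=0$, one may instead take $B=0$.
Put $\theta=\phi(1)/\phi(B+1)$. Then, for every $n\in\bbN$ and every real
$m\ge0$,
\[
\|\vc{\mu}-\vc{\pi}\|
\le\frac{2\{v(1,\vc{\varpi})+B\}}{\theta\,r_\phi(\theta m)}
+2mMb\sum_{i\in\bbD}\frac{1}{\phi(v(n,i))}.
\]
\end{theorem}

\begin{rem}
This implies both bounds of \cite[Theorem~4.1]{Masu16}, which have $8$ in
place of $2$ and $m-1$ in place of $m$ in the first term.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
Put $\vc{R}=\wt{\vc{P}}^M$. Applying \eqref{eq-mono} $M$ times to the
indicator of $\{(h,j):h\ge\ell\}$ shows that $\vc{R}\in\BM$. Iterating
\eqref{eq-driftM} gives
$b\sum_{t<N}\vc{R}^t\vc{1}_K\ge N\phi(1)\vc{e}-\vc{v}$. The powers of an
irreducible stochastic matrix that is not positive recurrent tend to zero
entrywise, so $\wt{\vc{P}}$ is positive recurrent. Its stationary vector
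$\wt{\vc{\pi}}$ satisfies $\wt{\vc{\pi}}(\phi\circ\vc{v})\le b$ by
Lemma~\ref{lem-cut}.

We first construct the coupling. For all $k$, the matrices
$\sum_h\vc{P}(k;h)$, $\sum_h\wt{\vc{P}}(k;h)$ and $\sum_h\wt{\vc{P}}(k+1;h)$
are stochastic and ordered. Hence they all equal one matrix $(\psi(i,j))$.
For $\psi(i,j)>0$, let $G_{k,i,j}$ be the quantile function of the
distribution $p(k,i;\cdot,j)/\psi(i,j)$, and define $\wt{G}_{k,i,j}$ likewise
from $\wt{\vc{P}}$. Then $G_{k,i,j}\le\wt{G}_{k',i,j}$ for $k\le k'$. Let a
chain $(X_t,Y_t,Z_t,J_t)$ move from $(x,y,z,i)$ to
\[
\bigl(G_{x,i,j}(U),\ \min\{n,G_{y,i,j}(U)\},\ \wt{G}_{z,i,j}(U),\ j\bigr),
\]
where $j$ is drawn from $\psi(i,\cdot)$ and $U$ is independent and uniform on
$(0,1)$. This preserves $\max(x,y)\le z$. The pairs $(X_t,J_t)$, $(Y_t,J_t)$
and $(Z_t,J_t)$ move according to $\vc{P}$, $\vc{Q}$ and $\wt{\vc{P}}$,
respectively.

Start with $(Y_0,J_0)\sim\vc{\mu}$ and $X_0=Y_0=Z_0$. By the ergodic theorem,
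the time averages of the laws of the three pairs converge to $\vc{\pi}$,
$\vc{\mu}$ and $\wt{\vc{\pi}}$. The time averages of the joint laws are
therefore tight, and any limit point is a stationary law with these three
marginals. From now on the chain starts from that law. In particular,
$\vc{\pi}$ and $\wt{\vc{\pi}}$ have the same phase marginal $\vc{\varpi}$,
and
\[
\mu(n,i)\le\PP(Z_0\ge n,\ J_0=i)\le b/\phi(v(n,i)).
\]

Let $E$ be the event that $Y_t=n$ for some $1\le t\le M$, and put
\[
\delta(k,i)=\PP(Z_0=k,\,J_0=i,\,X_0\ne Y_0),\qquad
\varepsilon(k,i)=\PP(Z_M=k,\,J_M=i,\,E).
\]
Then $\vc{\delta}\le\wt{\vc{\pi}}$, and $\vc{\delta}$ vanishes on level~$0$
because $Z_0=0$ forces $X_0=Y_0=0$. Equal values of $X$ and $Y$ can separate
only at a step that puts $Y$ at $n$. Hence
$\{X_M\ne Y_M\}\subset\{X_0\ne Y_0\}\cup E$, and stationarity gives
$\vc{\delta}\le\vc{\delta}\vc{R}+\eps$. Also,
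\begin{equation}\label{eq-ext}
\|\vc{\mu}-\vc{\pi}\|\le2\|\vc{\delta}\|,\qquad
\|\eps\|\le M\sum_{i\in\bbD}\mu(n,i)
\le Mb\sum_{i\in\bbD}\frac{1}{\phi(v(n,i))}.
\end{equation}

It remains to supply a drift inequality outside level~$0$. Put
$\wt{\vc{v}}=\vc{v}+B(\vc{e}-\vc{1}_0)\in\BI$. Since $\vc{R}\vc{1}_0$ is
nonincreasing in the level, $B\vc{R}\vc{1}_0\ge b\vc{1}_K$ outside level~$0$.
Concavity and monotonicity of $\phi$ give
$\phi(y+B)\le\phi(y)+\phi(1+B)-\phi(1)\le\phi(y)/\theta$. Thus, outside
level~$0$,
\[
\vc{R}\wt{\vc{v}}
\le\wt{\vc{v}}-\phi\circ\vc{v}+b\vc{1}_K-B\vc{R}\vc{1}_0
\le\wt{\vc{v}}-\theta\phi\circ\wt{\vc{v}}.
\]
Apply Lemma~\ref{lem-mass} to $\vc{R}$, $\wt{\vc{\pi}}$, $\wt{\vc{v}}$ and
$\theta\phi$. As $r_{\theta\phi}(m)=\theta r_\phi(\theta m)$ and
$\wt{v}(1,\vc{\varpi})=v(1,\vc{\varpi})+B$, the claim follows from
\eqref{eq-ext}.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

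We have derived the main error bounds of \cite{Masu16}, and their extension
to dominated chains, from the single estimate in Lemma~\ref{lem-mass}. The
parameter $m$, which counts steps in the original proof, appears here as the
height at which a test function is cut off.

The proof of \eqref{eq-main1} uses the truncation only to compare $\vc{\mu}$
with $\vc{\pi}$ on level~$0$ and to estimate $\|\eps\|$. Under the hypotheses
of Theorem~\ref{thm-main}, the same lines therefore show that any probability
vector $\vc{\nu}$ with $\vc{\nu}\ge\vc{\pi}$ on level~$0$ satisfies
\[
\|\vc{\nu}-\vc{\pi}\|
\le\frac{2v(1,\vc{\varpi})}{r_\phi(m)}+m\|\vc{\nu}\vc{P}-\vc{\nu}\|,
\qquad m\ge0.
\]

\end{document}
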